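\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=0.9in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cU}{\mathcal U}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\bT}{\mathbb T}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bC}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fL}{\mathfrak L}
\newcommand{\bj}{\mathbf j}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}

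\title[Shifted coproducts beyond type A]{Coproducts and associators for shifted quantum affine superalgebras beyond type A}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct non-completed coproducts for the shifted quantum affine algebras of every simple Lie algebra, with arbitrary two-sided shifts. They extend the Drinfeld--Jimbo coproduct and commute with the shift homomorphisms. Such maps were known only in type A. The construction also gives non-completed coproducts for $\mathfrak{sl}_{m|n}$ and $\mathfrak{osp}_{m|2n}$ with any simple system, and for $D(2,1;\alpha)$, $G(3)$ and $F(4)$ with the distinguished one. After a completion with respect to weight, it applies to any rational current datum.

The coproducts are coassociative if and only if the middle shift is antidominant. For arbitrary shifts we construct an associator which is finite in each weight and satisfies the pentagon identity. In particular, the shifted category $\mathcal O$ is monoidal.
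\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

Shifted quantum affine algebras $\cU^\mu$ arose in the work of Finkelberg and Tsymbaliuk on K-theoretic Coulomb branches \cite{FT}, and their category $\mathcal O$ was developed by Hernandez \cite{He}. For super versions see \cite{NT2,HLL,LT}. In place of a Hopf structure one expects homomorphisms
\[
\Delta_{\mu_1,\mu_2}\colon\cU^{\mu_1+\mu_2}\longrightarrow\cU^{\mu_1}\ot\cU^{\mu_2}
\]
that extend the Drinfeld--Jimbo coproduct. Their analogues for shifted Yangians are due to \cite{FKPRW}.

Drinfeld's current formulas define such maps only into a completion, which does not act on tensor products of modules in general. Non-completed maps were constructed for $\mathfrak{sl}_n$ in \cite{FT}; see also \cite{FPT}. Hu, Li and Luo \cite[Theorems~F and~G]{HLL} obtained them for $\mathfrak{sl}_{m|n}$ with the standard parity sequence, $m,n>1$ and $m\ne n$. Leung and Tsymbaliuk \cite{LT} treated all parity sequences. These constructions use the type A RTT realization. In the other types the existence of $\Delta_{\mu_1,\mu_2}$ has remained conjectural, even for Lie algebras; see the introductions of \cite{Zh,LT}.

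A second problem is coassociativity. In type A it is known for an antidominant middle shift \cite{FT,HLL}, and it fails in general \cite[Remark~3.115]{FPT}. H.~Zhang \cite{Zh} constructed associators for a one-dimensional middle module, for shifted Yangians and for type A shifted quantum affine algebras. For shifted Yangians, the associativity of tensor products in category $\mathcal O$ up to isomorphism is Conjecture~5.14 of \cite{KLLPW}.

\subsection{Main results}

A shift is a tuple $\mu=(l_i^+,l_i^-)_{i\in I}$ of integers, and it is antidominant if all $l_i^\pm\le0$. A current datum is a collection of parities and rational exchange functions, as in Section~\ref{sec:data}. The algebra $\bT_n$ is the completion of an $n$-fold tensor product that allows infinitely many weights, but only a finite tensor in each weight.

\medskip\noindent
\textbf{Theorem A (coproducts for arbitrary current data).}
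For every current datum and all shifts $\mu_1,\mu_2$ there is a homomorphism $\Delta_{\mu_1,\mu_2}\colon\cU^{\mu_1+\mu_2}\to\bT_2$. It is given on the currents by formulas that do not depend on the shifts. These maps form the only degree-preserving family that extends $\Delta_{\mathbf0,\mathbf0}$ and commutes with the shift homomorphisms; see Theorem~\ref{thm:coproduct} and Proposition~\ref{prop:unique}.

\medskip\noindent
\textbf{Theorem B (non-completed coproducts).}
For arbitrary shifts, $\Delta_{\mu_1,\mu_2}$ takes values in the algebraic tensor product $\cU^{\mu_1}\ot\cU^{\mu_2}$ when the datum is that of
\begin{enumerate}
\item any simple Lie algebra;
\item $\mathfrak{sl}_{m|n}$ or $\mathfrak{osp}_{m|2n}$, for all $m,n$ and any simple system;
\item $D(2,1;\alpha)$, $G(3)$ or $F(4)$, with the distinguished simple system.
\end{enumerate}
In case (1), and for $\mathfrak{sl}_{m|n}$ with $m+n\ge3$, the map $\Delta_{\mathbf0,\mathbf0}$ induces the Drinfeld--Jimbo coproduct; see Theorem~\ref{thm:finite} and Proposition~\ref{prop:DJ}.

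\medskip\noindent
\textbf{Theorem C (coassociativity and associators).}
For every current datum and all shifts $\mu_1,\mu_2,\mu_3$, the identity
\[
(\Delta_{\mu_1,\mu_2}\ot\id)\Delta_{\mu_1+\mu_2,\mu_3}=(\id\ot\Delta_{\mu_2,\mu_3})\Delta_{\mu_1,\mu_2+\mu_3}
\]
holds if and only if $\mu_2$ is antidominant. In all cases the two sides are conjugate by an element $\Phi\in\bT_3$, and these elements satisfy the pentagon identity. Hence the shifted category $\mathcal O$ is monoidal; see Theorems~\ref{thm:coassoc} and~\ref{thm:associator} and Corollary~\ref{cor:monoidal}.

\medskip
Theorem~B covers every basic classical Lie superalgebra with its distinguished simple system. For the other simple systems of the three exceptional superalgebras, Theorems~A and~C hold, but we do not prove that the completion can be dropped. We do not treat RTT realizations, finite presentations or Yangians.

\subsection{Proof strategy and organization}

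There are two formal Drinfeld coproducts $\Delta^+$ and $\Delta^-$, whose infinite sums run in opposite directions. The canonical element of the pairing between the current halves intertwines them, and it factors as $JJ'$ according to the sign of the slope. We set
\[
\Delta=J^{-1}\Delta^+J=J'\Delta^-J'^{-1}.
\]
The first expression bounds the loop degrees from below and the second from above. Neither $J$ nor $J'$ involves the Cartan currents, so the argument is the same for all shifts.

At zero shift, the twist relating the Drinfeld and Drinfeld--Jimbo coproducts is due to Khoroshkin and Tolstoy \cite{KT}. Its description by canonical elements, and the cocycle argument adapted in Section~\ref{sec:coassoc}, come from \cite{ER,EKP}. The slope factorization belongs to Negu\c{t}'s theory of shuffle algebras, and in \cite{Ne} he constructs a weight-completed coproduct on general unshifted quantum loop algebras. We include a short proof of the factorization in the form we need. The element $\Theta$ used for the associator is a version of the Theta series of \cite{Zh}. The new points are the passage to arbitrary shifts, the general associator with the exact coassociativity criterion, and the finiteness criteria of Section~\ref{sec:finite}.

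Section~\ref{sec:algebras} defines the algebras, and Section~\ref{sec:formal} treats $\Delta^\pm$. Sections~\ref{sec:twist}, \ref{sec:coassoc} and~\ref{sec:finite} prove Theorems~A, C and~B, respectively. The two appendices contain the calculations that depend on the type.

\section{Shifted quantum affine superalgebras}\label{sec:algebras}

We define the algebras, reduce the super case to the even case, and record the properties of the pairing between the two halves.

\subsection{Current data}\label{sec:data}

Let $\Bbbk$ be a field of characteristic zero and $I$ a finite set. Put $Q=\bigoplus_i\bZ\alpha_i$ and $Q_+=\sum_i\bZ_{\ge0}\alpha_i$. A \emph{current datum} consists of parities $|i|\in\bZ_2$ and functions $g_{ij}(x)\in\Bbbk(x)$ that are regular and nonzero at $0$ and $\infty$ and satisfy $g_{ij}(x)g_{ji}(x^{-1})=1$.

\begin{definition}
For a shift $\mu=(l_i^+,l_i^-)_{i\in I}$, let $\widetilde\cU^\mu$ be the superalgebra generated by the coefficients of
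\begin{gather*}
e_i(z)=\sum_{r\in\bZ}e_{i,r}z^{-r},\qquad f_i(z)=\sum_{r\in\bZ}f_{i,r}z^{-r},\\
\phi_i^+(z)=\sum_{r\ge-l_i^+}\phi^+_{i,r}z^{-r},\qquad \phi_i^-(z)=\sum_{r\le l_i^-}\phi^-_{i,r}z^{-r},
\end{gather*}
and by the inverses of the leading coefficients $\phi^\pm_{i,\mp l_i^\pm}$. The currents $e_i,f_i$ have parity $|i|$. The $\phi^\pm_{i,r}$ are even and commute, and
\begin{gather}
\phi_i^\pm(z)e_j(w)=g_{ij}(\tfrac zw)e_j(w)\phi_i^\pm(z),\qquad
\phi_i^\pm(z)f_j(w)=g_{ij}(\tfrac zw)^{-1}f_j(w)\phi_i^\pm(z),\label{eq:cartan}\\
[e_i(z),f_j(w)]=\delta_{ij}\,\delta(z/w)\bigl(\phi_i^+(z)-\phi_i^-(z)\bigr).\label{eq:mixed}
\end{gather}
The functions in \eqref{eq:cartan} are expanded in $z^{\mp1}$, and $\delta(x)=\sum_{r\in\bZ}x^r$.
\end{definition}

The generators $e_{i,r}$, $f_{i,r}$, $\phi^\pm_{i,r}$ have \emph{weights} $\alpha_i$, $-\alpha_i$, $0$ and \emph{degree} $r$. The relations among the $e$'s and among the $f$'s are imposed in Section~\ref{sec:triangular}.

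Let $\fg$ be a simple Lie algebra or a basic classical Lie superalgebra, with simple roots $\alpha_i$. Put $q=e^\hbar$ and
\[
\gamma_c(x)=\frac{q^cx-1}{x-q^c}.
\]
The datum of $\fg$ is $g_{ij}=\gamma_{(\alpha_i,\alpha_j)}$, except that $g_{ii}=\gamma_{2c}\gamma_{-c}$ with $c=(\alpha_i,\alpha_i)$ when $\alpha_i$ is odd and not isotropic (compare \cite{XZ}). We normalize the form to be integral and take $\Bbbk=\bC(q)$. For $D(2,1;\alpha)$ we take $\Bbbk=\bC(q,q^\alpha)\subset\bC((\hbar))$.

\subsection{Removal of signs}\label{sec:signs}

Put $\bar g_{ij}=(-1)^{|i||j|}g_{ij}$, and consider the datum $\bar g$ with all nodes even. To the algebras of both data adjoin an involution $\sigma$ that acts by conjugation as $(-1)^{\sum n_i|i|}$ in weight $\sum n_i\alpha_i$. The assignment
\[
e_i\mapsto e_i,\qquad f_i\mapsto f_i\sigma^{|i|},\qquad \phi_i^\pm\mapsto\phi_i^\pm\sigma^{|i|}
\]
identifies the extended even algebra with the extended superalgebra. It changes all $f$-words of a given weight by the same factor, so we may impose the same relations on the halves of both algebras.

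Graded tensor products embed in ordinary tensor products of the extended algebras by
\[
a_1\ot a_2\ot a_3\ot\cdots\longmapsto a_1\ot a_2\sigma^{|a_1|}\ot a_3\sigma^{|a_1|+|a_2|}\ot\cdots.
\]
Under this embedding the formulas \eqref{eq:formal} below, extended by $\sigma\mapsto\sigma\ot\sigma$, become the same formulas in the graded tensor product. An $e$-word of weight $\beta$ tensored with an $f$-word of weight $-\beta$ becomes the same tensor, up to sign. All our coproducts and associators are built from these two ingredients. \emph{We therefore assume from now on that all nodes are even}, except where a superalgebra is named.

\subsection{The two halves}

Let $E=e_{i_1,r_1}\cdots e_{i_n,r_n}$, and let $\bj=(j_1,\dots,j_n)$ be a rearrangement of $(i_1,\dots,i_n)$. Put
\begin{equation}\label{eq:Ej}
E_\bj(w_1,\dots,w_n)=\sum_\pi\ \prod_aw_a^{r_{\pi(a)}}\prod_{\substack{a<b\\ \pi(a)>\pi(b)}}g_{j_bj_a}(w_b/w_a),
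\end{equation}
where $\pi\in S_n$ runs over the permutations with $i_{\pi(a)}=j_a$. We call $j_a$ the color of $w_a$. Define a pairing between the free algebras on the $e$'s and on the $f$'s by
\[
\la E,f_{j_1}(w_1)\cdots f_{j_n}(w_n)\ra=E_\bj(w),\quad\text{expanded in }|w_1|\gg\dots\gg|w_n|,
\]
and by zero when the weights are not opposite. Let $U^>$ and $U^<$ be the quotients by its radicals. The following facts are read off from \eqref{eq:Ej}.

\smallskip\noindent(P1) Interchanging $(j_a,w_a)$ and $(j_{a+1},w_{a+1})$ multiplies $E_\bj$ by $g_{j_aj_{a+1}}(w_a/w_{a+1})$. So $E=0$ in $U^>$ as soon as one $E_\bj$ vanishes. Moreover,
\begin{equation}\label{eq:product}
(EE')_\bj(w)=\sum_SE_{\bj_S}(w_S)\,E'_{\bj_{S^c}}(w_{S^c})\prod_{\substack{a<b\\ a\notin S,\ b\in S}}g_{j_bj_a}(w_b/w_a).
\end{equation}

\smallskip\noindent(P2) The assignment $\omega\colon e_i(z)\leftrightarrow f_i(z^{-1})$, $\phi_i^\pm(z)\mapsto\phi_i^\mp(z^{-1})$ is an isomorphism onto the algebra of the transposed datum $(g_{ji})$, with $l^+$ and $l^-$ interchanged. It satisfies $\la\omega F,\omega E\ra=\la E,F\ra$. We use $\omega$ to pass from one half to the other.

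\smallskip\noindent(P3) Define $\nabla E=\sum E_1\ot E_2$ by
\[
\nabla\bigl(e_{i_1}(z_1)\cdots e_{i_n}(z_n)\bigr)=\sum_S\prod_{\substack{c<d\\ c\in S,\ d\notin S}}g_{i_ci_d}(z_c/z_d)\ \prod_{d\notin S}e_{i_d}(z_d)\ot\prod_{c\in S}e_{i_c}(z_c),
\]
expanded in the $z_c/z_d$. Define $\nabla F=\sum F_1\ot F_2$ by applying $\omega$. Each homogeneous component of these sums is finite, $\deg E_2$ is bounded below, and $\deg F_2$ is bounded above. We have
\[
\la E,FF'\ra=\sum\la E_1,F\ra\la E_2,F'\ra,\qquad\la EE',F\ra=\sum\la E,F_1\ra\la E',F_2\ra.
\]
Hence the radicals are ideals, and $\nabla$ descends to a coassociative map on each half.

\smallskip\noindent(P4) A Laurent polynomial $P(w)$ that is symmetric in the variables of each color acts on the corresponding weight spaces of $U^>$ and $U^<$, by multiplying products of currents. This action is self-adjoint and $(PE)_\bj=PE_\bj$, so it is injective for $P\ne0$. For a family $p=(p_i(z))_{i\in I}$ of Laurent polynomials, let $\tau_p$ be multiplication by $\prod_ap_{j_a}(w_a)$. It respects the products and $\nabla$.

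\subsection{Triangular decomposition and shift homomorphisms}\label{sec:triangular}

Let $\cU^\mu$ be the quotient of $\widetilde\cU^\mu$ by the ideal generated by the two radicals. Let $H^\mu$ be the polynomial algebra in the $\phi^\pm_{i,r}$, with the leading coefficients inverted.

\begin{lemma}\label{lem:triangular}
Multiplication gives $U^<\ot H^\mu\ot U^>\cong\cU^\mu$, and
\begin{equation}\label{eq:commutator}
[E,f_i(z)]=\phi_i^+(z)\sum\la E_1,f_i(z)\ra E_2-\sum\la E_2,f_i(z)\ra E_1\,\phi_i^-(z).
\end{equation}
\end{lemma}
\begin{proof}
The algebra $\widetilde\cU^\mu$ has a triangular decomposition with free halves. Indeed, the only nontrivial overlap of the reordering rules is $e\phi f$, and it resolves because $\delta(z/w)g_{ki}(u/z)g_{ki}(u/w)^{-1}=\delta(z/w)$.

For a word $E$, apply \eqref{eq:mixed} to each letter, then move $\phi_i^+$ to the left and $\phi_i^-$ to the right. This gives \eqref{eq:commutator} in $\widetilde\cU^\mu$. By \eqref{eq:commutator}, (P3) and (P4), moving an $f$ or a $\phi$ past an element of the radical $K^>$ produces only elements of $K^>$ multiplied by $f$'s and $\phi$'s. The same holds for the other radical $K^<$, by $\omega$. So the ideal is $K^<H^\mu\widetilde U^>+\widetilde U^<H^\mu K^>$, where the tildes denote the free halves.
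\end{proof}

\begin{remark}\label{rem:serre}
If $g_{ij}(x)=\zeta_{ij}(x)/\zeta_{ji}(x^{-1})$, then $E_\bj\prod_{a<b}\zeta_{j_aj_b}(w_a/w_b)$ is the image of $E$ in the shuffle algebra with kernel $\zeta$. So our halves are the shuffle algebras generated by the simple currents, as in \cite{Ne,NT2}. For simple Lie algebras \cite{NT1}, and for $\mathfrak{sl}_{m|n}$ with any parity sequence \cite{Ts}, the kernel of the shuffle homomorphism is generated by the quadratic and Serre relations. In these cases $\cU^\mu$ is the algebra of \cite{FT} (simply connected version) and of \cite{HLL,LT}, up to rescaling the $f_i$. In the other super types we take $\cU^\mu$ as the definition, and make no claim about a list of Serre relations.
\end{remark}

For families $p,p'$ of nonzero Laurent polynomials, the \emph{shift homomorphism} $\iota_{p,p'}$ is
\[
e_i(z)\mapsto p_i(z)e_i(z),\qquad f_i(z)\mapsto p_i'(z)f_i(z),\qquad\phi_i^\pm(z)\mapsto p_i(z)p'_i(z)\phi_i^\pm(z).
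\]
If $p_ip_i'$ has highest term in $z^{a_i}$ and lowest term in $z^{-b_i}$, it maps $\cU^\mu$ to $\cU^{\mu'}$ with $\mu'=(l_i^+-a_i,\,l_i^--b_i)$. It is bijective on the Cartan factor, so it is injective by (P4) and Lemma~\ref{lem:triangular}. The maps of \cite{FT,HLL} are those for which $p_i,p_i'$ are powers of $1-z^{-1}$.

\section{Shifted formal Drinfeld coproducts}\label{sec:formal}

We introduce the two formal coproducts and the identity that intertwines them.

\subsection{Completions}

Consider formal sums of homogeneous elements of $\cU^{\mu_1}\ot\dots\ot\cU^{\mu_n}$, with one term for each tuple of weights $(\beta_1,\dots,\beta_n)$ and degrees $(d_1,\dots,d_n)$. We always require that the total weight take finitely many values, and that the partial sums $\beta_1+\dots+\beta_k$ be bounded below coefficientwise.

Let $\bT_n^+$ (resp.\ $\bT_n^-$) consist of the sums such that, for each tuple of weights, the total degree takes finitely many values and the partial sums $d_1+\dots+d_k$ are bounded below (resp.\ above). These are algebras. Their intersection
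\[
\bT_n=\bT_n^+\cap\bT_n^-
\]
consists of the sums that are finite for each tuple of weights. We call $d_1$ and $d_2$ the first and second degrees.

\subsection{The two formal coproducts}

Put $\Delta^\pm\phi_i^\epsilon(z)=\phi_i^\epsilon(z)\ot\phi_i^\epsilon(z)$ for both signs $\epsilon$, and
\begin{equation}\label{eq:formal}
\begin{aligned}
\Delta^\pm e_i(z)&=1\ot e_i(z)+e_i(z)\ot\phi_i^\mp(z),\\
\Delta^\pm f_i(z)&=f_i(z)\ot1+\phi_i^\pm(z)\ot f_i(z).
\end{aligned}
\end{equation}
Write $[E;\phi^\pm]$ for the image of $E$ under $e_i(z)\mapsto e_i(z)\ot\phi_i^\pm(z)$, and $[\phi^\pm;F]$ for the image of $F$ under $f_i(z)\mapsto\phi_i^\pm(z)\ot f_i(z)$. These are well defined by (P4). Pairing $[E;\phi^\pm]$ with $F$, or $E$ with $[\phi^\pm;F]$, gives the same Cartan element, which we denote by $\la E,F\ra_{\phi^\pm}$.

\begin{proposition}
The formulas \eqref{eq:formal} define homomorphisms $\Delta^\pm\colon\cU^{\mu_1+\mu_2}\to\bT_2^\pm$, and
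\begin{equation}\label{eq:formalwords}
\begin{aligned}
\Delta^+E&=\sum(1\ot E_1)[E_2;\phi^-],&\qquad\Delta^+F&=\sum(F_1\ot1)[\phi^+;F_2],\\
\Delta^-E&=\sum[E_1;\phi^+](1\ot E_2),&\Delta^-F&=\sum[\phi^-;F_1](F_2\ot1).
\end{aligned}
\end{equation}
\end{proposition}
\begin{proof}
Relations \eqref{eq:cartan} are clearly preserved. In \eqref{eq:mixed} the cross terms cancel, because $g_{ji}(w/z)$ and $g_{ij}(z/w)^{-1}$ occur with the same expansion. The other terms add up to $\delta_{ij}\delta(z/w)(\phi_i^+\ot\phi_i^+-\phi_i^-\ot\phi_i^-)$. For words, moving the Cartan currents to the indicated side gives \eqref{eq:formalwords}. By (P3) and (P4), these formulas vanish on the radicals.
\end{proof}

On the currents one checks that $\Delta^\pm$ is coassociative, that it commutes with $\omega$ up to a flip of the factors, and that
\begin{equation}\label{eq:formalshift}
\Delta^\pm\iota_{p,p'}=(\iota_{1,p'}\ot\iota_{p,1})\Delta^\pm,\qquad(\iota_{p,1}\ot\id)\Delta^\pm=(\id\ot\iota_{1,p})\Delta^\pm.
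\end{equation}

\subsection{The intertwining identity}

Let $X\in\bT_2^\pm$ have its second factors in $U^<$. Pairing them with $E$ gives a linear map $E\mapsto X(E)$ from $U^>$ to $\cU^{\mu_1}$, which determines $X$. Products become convolutions,
\[
(XY)(E)=\sum X(E_1)Y(E_2).
\]
In a fixed weight, a map coming from $\bT_2^+$ vanishes in very negative degrees, and a map coming from $\bT_2^-$ vanishes in very positive degrees. Since $\deg E_1$ is bounded above and $\deg E_2$ is bounded below, the convolution is finite whenever $X$ comes from $\bT_2^+$ or $Y$ comes from $\bT_2^-$. For the same reason the triple sums expressing associativity are finite. Thus $\Hom(U^>,\cU^{\mu_1})$ is a bimodule, on which such elements of $\bT_2^+$ act from the left and those of $\bT_2^-$ from the right.

Let $\cR$ be the inclusion $U^>\to\cU^{\mu_1}$, viewed as an element of this bimodule.

\begin{lemma}\label{lem:intertwine}
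For $F\in U^<$ we have $\Delta^+(F)\,\cR=\cR\,\Delta^-(F)$. That is, for all $E\in U^>$,
\begin{equation}\label{eq:double}
\sum(\Delta^+F)(E_1)\,E_2=\sum E_1\,\la E_2,F_1\ra_{\phi^-}F_2.
\end{equation}
\end{lemma}
\begin{proof}
For $F=f_{i,r}$ this is \eqref{eq:commutator}. The first form of the identity is multiplicative in $F$. The second form follows from it by \eqref{eq:formalwords}.
\end{proof}

\section{Slope factorization and the twisted coproduct}\label{sec:twist}

We factor $\cR$ and use the two factors to twist $\Delta^+$ and $\Delta^-$ into the same homomorphism.

\subsection{Slope subalgebras}

Let $U^>_{\ge0}$ be spanned by the homogeneous $E$ such that $\deg E_2\ge0$ in every nonzero component of $\nabla E$. Let $U^>_{<0}$ be spanned by those such that $\deg E_1<0$ whenever $E_1$ has nonzero weight. Their counterparts under $\omega$ are denoted by $U^<_{\le0}$ and $U^<_{>0}$.

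The \emph{type} of a homogeneous element of $U^>$ is the pair (degree, weight). We order types lexicographically, using a total order on $Q_+$ that refines the height. The type of $F\in U^<$ is that of $\omega F$.

\begin{lemma}\label{lem:slope}
\begin{enumerate}
\item $U^>_{\ge0}$ and $U^>_{<0}$ are subalgebras, finite-dimensional in each type.
\item If $E\in U^>_{\ge0}$, all $E_2$ lie in $U^>_{\ge0}$. If $E\in U^>_{<0}$, all $E_1$ lie in $U^>_{<0}$. The two subalgebras are stable under multiplication by color-symmetric polynomials in the $w_a$ and in the $w_a^{-1}$, respectively.
\item For homogeneous $E_+\in U^>_{\ge0}$ and $E_-\in U^>_{<0}$, the sum $\nabla(E_+E_-)$ equals $E_+\ot E_-$ plus terms whose second factor has larger type than $E_-$.
\end{enumerate}
\end{lemma}
\begin{proof}
Multiply a final segment of the variables of $E_\bj$ by $t$. The expansion in $t$ lists the components of $\nabla E$ of the corresponding weight, and the exponent of $t$ is $\deg E_2$. By (P1), the order at $t=0$ does not depend on the positions of the scaled variables. Thus $E\in U^>_{\ge0}$ if and only if this order is nonnegative for every subset of the variables. Likewise, $E\in U^>_{<0}$ if and only if it exceeds $\deg E$ for every proper subset.

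This description gives the assertion on polynomials. With \eqref{eq:product}, it shows that both spaces are subalgebras. In a fixed type, $E_\bj$ is homogeneous, has a fixed denominator, and has order bounded below in each variable. This proves (1). The rest of (2) follows from the coassociativity of $\nabla$.

For (3), scale a final segment $T$ in \eqref{eq:product}. Each term has order at least $\deg E_-$, and equality requires $T$ to contain all variables of $E_-$. If these variables exhaust $T$, the term contains no factor $g$ and gives $E_+\ot E_-$.
\end{proof}

The following factorization is the main input.

\begin{proposition}\label{prop:factor}
The pairings $U^>_{\ge0}\times U^<_{\le0}$ and $U^>_{<0}\times U^<_{>0}$ are perfect in each type. Their canonical elements $J\in\bT_2^+$ and $J'\in\bT_2^-$ satisfy $\cR=JJ'$.
\end{proposition}
\begin{proof}
We first show that $U^>$ is spanned by $U^>_{\ge0}U^>_{<0}$. Let $E\ne0$ be homogeneous, and let $(d,\gamma)$ be the smallest type of a second factor in $\nabla E$. The term $E\ot1$ shows that $(d,\gamma)\le(0,0)$. If equality holds, then $E\in U^>_{\ge0}$.

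Otherwise $d<0$. Write the component in question as $\sum_kE_k'\ot E_k''$, with both families linearly independent. By coassociativity, a second factor of type $(d',\gamma')$ in $\nabla E'_k$ gives one of type $(d+d',\gamma+\gamma')$ in $\nabla E$. So $d'\ge0$, and $E'_k\in U^>_{\ge0}$. A second factor of type $(d',\gamma')$ in $\nabla E''_k$ gives one of the same type in $\nabla E$. So $d'>d$ whenever $\gamma'\ne\gamma$, and $E_k''\in U^>_{<0}$.

By Lemma~\ref{lem:slope}(3), subtracting $\sum_kE'_kE''_k$ from $E$ increases the smallest type. Only finitely many types below $(0,0)$ remain available, so the process ends. By $\omega$, the products $U^<_{\le0}U^<_{>0}$ span $U^<$.

Next let $F_+\in U^<_{\le0}$ and $F_-\in U^<_{>0}$ be homogeneous. We claim that
\begin{equation}\label{eq:orth}
\la E_+E_-,F_+F_-\ra=\la E_+,F_+\ra\la E_-,F_-\ra.
\end{equation}
This follows from Lemma~\ref{lem:slope}(3) if the type of $F_-$ is at most that of $E_-$, and from its image under $\omega$ otherwise.

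By \eqref{eq:orth} and the spanning statements, an element in the radical of either restricted pairing lies in the radical of the full pairing. So both restrictions are nondegenerate, and they are perfect by Lemma~\ref{lem:slope}(1). Finally, \eqref{eq:orth} gives $(JJ')(E_+E_-)=E_+E_-$.
\end{proof}

Both $J$ and $J'$ are invertible, since their weight-zero term is $1$. Their inverses have factors in the same subalgebras. The first degrees in $J$ are nonnegative, and those in $J'-1$ are negative. Both elements are independent of the shifts, and both are preserved by $\omega$ followed by the flip.

\subsection{The coproduct}

\begin{theorem}\label{thm:coproduct}
For all shifts $\mu_1,\mu_2$ and all $x\in\cU^{\mu_1+\mu_2}$,
\begin{equation}\label{eq:twist}
\Delta_{\mu_1,\mu_2}(x):=J^{-1}\Delta^+(x)J=J'\Delta^-(x)J'^{-1}.
\end{equation}
Hence $\Delta=\Delta_{\mu_1,\mu_2}$ is a homomorphism to $\bT_2$. It has the form
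\begin{equation}\label{eq:currents}
\begin{aligned}
\Delta e_i(z)&=1\ot e_i(z)+A_i^+(z)\bigl(1\ot\phi_i^+(z)\bigr)+A_i^-(z)\bigl(1\ot\phi_i^-(z)\bigr),\\
\Delta f_i(z)&=f_i(z)\ot1+\bigl(\phi_i^+(z)\ot1\bigr)C_i^+(z)+\bigl(\phi_i^-(z)\ot1\bigr)C_i^-(z),\\
\Delta\phi_i^\pm(z)&=\bigl(\phi_i^\pm(z)\ot1\bigr)B_i^\pm(z)\bigl(1\ot\phi_i^\pm(z)\bigr).
\end{aligned}
\end{equation}
Here $A_i^\pm,B_i^\pm,C_i^\pm$ are power series in $z^{\mp1}$, independent of the shifts, with coefficients in the weight completion of $U^>\ot U^<$.
\end{theorem}
\begin{proof}
For $x\in U^<$, substitute $\cR=JJ'$ in Lemma~\ref{lem:intertwine}, and multiply by $J^{-1}$ on the left and by $J'^{-1}$ on the right. This gives \eqref{eq:twist}. Applying $\omega$ gives it for $x\in U^>$. It therefore holds for $\phi^+_{i,r}-\phi^-_{i,r}=[e_{i,r},f_{i,0}]$.

By \eqref{eq:cartan}, both expressions in \eqref{eq:twist} send $\phi_i^\pm(z)$ to a series of the form shown in \eqref{eq:currents}. By the triangular decomposition, the series for the two signs lie in linearly independent subspaces. So \eqref{eq:twist} holds for each sign separately. A leading Cartan coefficient is sent to the tensor product of the leading coefficients, which commutes with $J$ and $J'$. Thus \eqref{eq:twist} also holds for its inverse, and hence for all $x$. The common value lies in $\bT_2^+\cap\bT_2^-=\bT_2$.

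Relations \eqref{eq:cartan} and \eqref{eq:commutator} put both expressions for $\Delta f_i(z)$ in the form \eqref{eq:currents}, with shift-independent coefficients. These coefficients agree by the triangular decomposition. In the first expression, $C_i^-$ comes only from $[J^{-1},f_i(z)\ot1]J$. The first factors of $J^{-1}$ lie in $U^>_{\ge0}$, so the last sum in \eqref{eq:commutator} involves only nonnegative powers of $z$. In the second expression, $C_i^+$ comes only from $[J',f_i(z)\ot1]J'^{-1}$, and so it involves only negative powers of $z$. The formula for $e_i(z)$ follows by $\omega$.
\end{proof}

\begin{proposition}\label{prop:unique}
The maps $\Delta_{\mu_1,\mu_2}$ satisfy $\Delta\,\iota_{p,p'}=(\iota_{1,p'}\ot\iota_{p,1})\Delta$. They form the only family of degree-preserving homomorphisms with this property and the given $\Delta_{\mathbf0,\mathbf0}$.
\end{proposition}
\begin{proof}
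The identity follows from \eqref{eq:formalshift}, because $\iota_{1,p'}\ot\iota_{p,1}$ fixes $J$.

Let $\mu_1,\mu_2$ be antidominant. Then the identity and $\Delta_{\mathbf0,\mathbf0}$ determine $\Delta_{\mu_1,\mu_2}$ on the image of a shift homomorphism $\cU^{\mathbf0}\to\cU^{\mu_1+\mu_2}$. A degree-preserving map is then determined on the homogeneous components of that image, and these generate $\cU^{\mu_1+\mu_2}$. Arbitrary shifts reduce to antidominant ones by the injectivity of $\iota_{1,p'}\ot\iota_{p,1}$.
\end{proof}

\section{Coassociativity and associators}\label{sec:coassoc}

We show that $J$ is a cocycle when the middle shift is antidominant. The shift homomorphisms then control its defect for all other shifts.

\subsection{Iterated coproducts}

Applying $\Delta^+$ to one factor of each term of $X\in\bT_n^+$ gives a formal sum, which need not satisfy the bounds that define $\bT^+_{n+1}$. Call $X$ \emph{admissible} if all its iterated images satisfy them. Admissible tensors form an algebra, on which these operations are multiplicative. Ordinary tensors are admissible by \eqref{eq:formal}.

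The elements $J^{\pm1}$ are also admissible. Indeed, by \eqref{eq:formalwords}, the first degrees in $\Delta^+E$ for $E\in U^>_{\ge0}$ are bounded below in terms of the shifts and the weight of $E$ alone. Likewise, the second degrees in $\Delta^+F$ for $F\in U^<_{\le0}$ are bounded above. By coassociativity, one of these two estimates bounds each partial sum of degrees in an iterated image of $J^{\pm1}$. The partial sums of weights lie in $Q_+$.

On an admissible tensor, applying $\Delta$ to the $k$-th factor amounts to applying $\Delta^+$ and conjugating by $J_{k,k+1}$. Put
\[
J_L=(\Delta^+\ot\id)(J)\,J_{12},\qquad J_R=(\id\ot\Delta^+)(J)\,J_{23},\qquad\Phi=J_R^{-1}J_L.
\]
The maps $(\Delta\ot\id)\Delta$ and $(\id\ot\Delta)\Delta$ are the conjugates of the iterated $\Delta^+$ by $J_L$ and by $J_R$. Hence
\begin{equation}\label{eq:quasi}
\Phi\cdot(\Delta\ot\id)\Delta(x)=(\id\ot\Delta)\Delta(x)\cdot\Phi.
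\end{equation}
So far we know only that $\Phi\in\bT_3^+$. It has total degree zero, its outer factors lie in $U^>$ and $U^<$, and it depends only on $\mu_2$.

\subsection{The coassociativity criterion}

\begin{theorem}\label{thm:coassoc}
If $\mu_2$ is antidominant, then $\Phi=1$, and $(\Delta\ot\id)\Delta=(\id\ot\Delta)\Delta$. If $\mu_2$ is not antidominant, these two maps differ for every $\mu_1$ and $\mu_3$.
\end{theorem}
\begin{proof}
Let $\mu_2$ be antidominant. In the middle factor, $\phi_i^\pm(z)$ is then a power series in $z^{\mp1}$. By \eqref{eq:formalwords} and Lemma~\ref{lem:slope}(2), the first factors of $\Delta^+(U^>_{\ge0})$ lie in $U^>_{\ge0}$, and the second factors of $\Delta^+(U^<_{\le0})$ lie in $U^<_{\le0}$. So $J_L$ and $J_R$ both have their first factors in $U^>_{\ge0}$ and their third factors in $U^<_{\le0}$.

It is therefore enough to compare them after pairing the first factor with $F\in U^<_{\le0}$ and the third with $E\in U^>_{\ge0}$. Pairing with $J$ reproduces $E$ and $F$. By Lemma~\ref{lem:slope}(2), it also reproduces all $E_2$ and $F_2$. Using \eqref{eq:formalwords}, we obtain
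\[
J_L\longmapsto\sum E_1\la E_2,F_1\ra_{\phi^-}F_2,\qquad J_R\longmapsto\sum(\Delta^+F)(E_1)\,E_2.
\]
These agree by \eqref{eq:double}. Hence $\Phi=1$.

For the converse, write $[\,\cdot\,]_{\ge0}$ and $[\,\cdot\,]_{<0}$ for the parts of a series $\sum_rc_rz^{-r}$ with $r\ge0$ and $r<0$. The component of $J$ of weight $(\alpha_i,-\alpha_i)$ is $\sum_{r\ge0}e_{i,r}\ot f_{i,-r}$. So the component of $\Delta e_i(z)$ of weight $(\alpha_i,0)$ is $X+Y$, where
\[
X=[e_i(z)]_{\ge0}\ot\phi_i^+(z),\qquad Y=[e_i(z)]_{<0}\ot\phi_i^-(z).
\]
In weight $(\alpha_i,0,0)$, the maps $(\Delta\ot\id)\Delta$ and $(\id\ot\Delta)\Delta$ send $e_i(z)$ to
\[
[X+Y]_{\ge0}\ot\phi_i^+(z)+[X+Y]_{<0}\ot\phi_i^-(z)\quad\text{and}\quad X\ot\phi_i^+(z)+Y\ot\phi_i^-(z).
\]
The difference is
\[
\bigl([Y]_{\ge0}-[X]_{<0}\bigr)\ot\bigl(\phi_i^+(z)-\phi_i^-(z)\bigr).
\]
Here $[Y]_{\ge0}\ne0$ exactly when $l_i^->0$ for the middle shift, and $[X]_{<0}\ne0$ exactly when $l_i^+>0$. These two Laurent polynomials involve different powers of $z$. The coefficients of $\phi_i^\pm(z)$ in the third factor are linearly independent. So the difference is nonzero if $l_i^+>0$ or $l_i^->0$.
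\end{proof}

\subsection{The associator}

\begin{theorem}\label{thm:associator}
For every middle shift, $\Phi$ is an invertible element of $\bT_3$. For any four shifts,
\[
(\id\ot\id\ot\Delta)(\Phi)\,(\Delta\ot\id\ot\id)(\Phi)=(1\ot\Phi)\,(\id\ot\Delta\ot\id)(\Phi)\,(\Phi\ot1).
\]
\end{theorem}
\begin{proof}
Choose $p$ so that $\iota=\iota_{p,1}$ maps $\cU^{\mu_2}$ to an algebra with antidominant shift. Put $\tau=\tau_p$ and
\[
\Theta=\bigl((\id\ot\tau)J\bigr)^{-1}(\tau\ot\id)J\in\bT_2^+.
\]
On maps $X\colon U^>\to U^>$, the operations $\tau\ot\id$ and $\id\ot\tau$ become $\tau\circ X$ and $X\circ\tau$. Both respect convolution, by (P4), and they agree on $\cR$. Applying them to $\cR=JJ'$ gives
\[
\Theta=(\id\ot\tau)(J')\,\bigl((\tau\ot\id)J'\bigr)^{-1}\in\bT_2^-.
\]
Thus $\Theta\in\bT_2$.

Let $\iota_2$ denote $\iota$ applied to the middle factor, and let $\tau_3$ denote $\tau$ applied to the third. On $J_L$ and $J_R$ they change degrees by amounts bounded in terms of the weights. Let $\bar J$ be the common value of $J_L$ and $J_R$ for the new middle shift, given by Theorem~\ref{thm:coassoc}. The two identities \eqref{eq:formalshift} give
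\begin{align*}
\iota_2(J_L)&=(\Delta^+\ot\id)\bigl((\tau\ot\id)J\bigr)\,J_{12}=\tau_3(\bar J)\,(\Delta\ot\id)(\Theta),\\
\iota_2(J_R)&=\tau_3\bigl((\id\ot\Delta^+)J\bigr)\,\bigl((\tau\ot\id)J\bigr)_{23}=\tau_3(\bar J)\,\Theta_{23}.
\end{align*}
Therefore
\[
\iota_2(\Phi)=\Theta_{23}^{-1}\,(\Delta\ot\id)(\Theta).
\]
The right side is finite in each weight. Since $\iota$ is injective and does not affect the outer degrees, so is $\Phi$. Its weight-zero term is $1$, so it is invertible in $\bT_3$.

For a bracketing $b=(b')(b'')$ with $n'$ and $n''$ factors, define recursively
\[
J_b=\bigl(\Delta^+_{(n')}\ot\Delta^+_{(n'')}\bigr)(J)\,(J_{b'}\ot J_{b''}),
\]
where $\Delta^+_{(n)}$ is the iterated formal coproduct and $J_b=1$ for a single factor. Each of the five factors in the pentagon identity equals $J_{b_2}^{-1}J_{b_1}$ for the corresponding pair of adjacent bracketings of four factors. Both sides telescope to $J_{1(2(34))}^{-1}J_{((12)3)4}$.
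\end{proof}

\section{Non-completed coproducts}\label{sec:finite}

It remains to bound the weights that occur in $\Delta(x)$. This reduces to a single degree. For $\beta\in Q_+$, let $W_\beta$ be the component of $U^>_{<0}$ of weight $\beta$ and degree $-1$. It is dual to the component of $U^<_{>0}$ of weight $-\beta$ and degree $1$.

\subsection{A finiteness criterion}

\begin{proposition}\label{prop:criterion}
If only finitely many $W_\beta$ are nonzero, then every $\Delta_{\mu_1,\mu_2}$ takes values in $\cU^{\mu_1}\ot\cU^{\mu_2}$.
\end{proposition}
\begin{proof}
Let $J'_{-d}$ be the part of $J'$ of first degree $-d$. By assumption, $J'_{-1}$ is a finite tensor. Let $D$ be multiplication by $\sum_aw_a$. It is a self-adjoint derivation of both halves, and it is injective in nonzero weights.

The derivation $\mathcal D=D\ot\id-\id\ot D$ acts on maps by $X\mapsto D\circ X-X\circ D$, so it kills $\cR=JJ'$. Hence
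\[
\mathcal D(J')J'^{-1}=-J^{-1}\mathcal D(J).
\]
The right side has nonnegative first degrees. The left side is $\Omega=(D\ot\id)J'_{-1}$ plus terms of negative first degree. Thus $\mathcal D(J')=\Omega J'$. For $d\ge2$ this gives
\[
(D\ot\id)J'_{-d}=(\id\ot D)J'_{1-d}+\Omega J'_{1-d}.
\]
By induction, every $J'_{-d}$ is finite.

Let $x$ be a generator. The second expression in \eqref{eq:twist} now shows that $\Delta(x)$ is finite in each first degree, and that its first degrees are bounded above. The first expression bounds them below. Both bounds are independent of the weight.
\end{proof}

\subsection{Two bounds on the weights}

The first bound uses one module with finitely many weights.

\begin{lemma}\label{lem:module}
Let $V$ be a $\widetilde\cU^{\mathbf0}$-module graded by weights. Suppose that for each nonempty $I'\subset I$ there is a homogeneous vector $v\ne0$ such that
\begin{enumerate}
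\item $f_i(z)v=0$ and $\phi_i^\pm(z)v=\Psi_i^\pm(z)v$ for $i\in I'$, with scalar series $\Psi_i^\pm$;
\item $\phi^-_{i,-1}v\ne0$ for some $i\in I'$.
\end{enumerate}
If $W_\beta\ne0$, then $\beta$ is a difference of two weights of $V$.
\end{lemma}
\begin{proof}
Restrict the datum to the support $I'$ of $\beta$, and take the corresponding $v$. By the proof of Lemma~\ref{lem:triangular}, the quotient $\widetilde U^>v/K^>v$ is a module over $\cU^{\mathbf0}$, in which $v\ne0$. Suppose that $\beta$ is not a difference of weights, and let $E\in W_\beta$. Then $Ev=0$.

Let $F\in U^<_{\le0}$ have weight $-\beta$ and degree $0$. The second factors of $\Delta^+F$ have degree at most $0$, while $\deg E_1<0$ unless $E_1$ has weight zero. So the left side of \eqref{eq:double} is $FE$. Applying \eqref{eq:double} to $v$ gives $\la E,F\ra_{\phi^-}v=0$.

Write $\Psi_i^-(z)=\Psi_i^-(0)(1+\lambda_iz+\cdots)$, and put $P=\sum_a\lambda_{j_a}w_a$. By degree, the last identity says that $\la PE,F\ra=0$. The function $E_\bj$ has nonnegative order when a proper subset of its variables is scaled, and $PE$ has degree $0$. Hence $PE\in U^>_{\ge0}$, and Proposition~\ref{prop:factor} gives $PE=0$. Since $P\ne0$ by (2), we get $E=0$.
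\end{proof}

The second bound uses the classical limit. Let $\fg$ be as in case (1) or (3) of Theorem~B. Let $\fL$ be the complex Lie superalgebra with generators $e_{i,r},f_{i,r},h_{i,r}$ and relations
\begin{gather*}
[h_{i,r},h_{j,s}]=0,\qquad[e_{i,r},f_{j,s}]=\delta_{ij}h_{i,r+s},\\
[h_{i,r},e_{j,s}]=(\alpha_i,\alpha_j)e_{j,r+s},\qquad[h_{i,r},f_{j,s}]=-(\alpha_i,\alpha_j)f_{j,r+s},\\
[e_{i,r+1},e_{j,s}]=[e_{i,r},e_{j,s+1}],\qquad[e_{i,r},e_{j,s}]=0\ \text{ if }(\alpha_i,\alpha_j)=0,\\
\operatorname{Sym}_{r_1,\dots,r_k}[e_{i,r_1},[\dots,[e_{i,r_k},e_{j,s}]\dots]]=0\ \text{ for even }i\ne j,\quad k=1-\tfrac{2(\alpha_i,\alpha_j)}{(\alpha_i,\alpha_i)},
\end{gather*}
together with the last two lines for the $f$'s. Let $\fL^>$ be the subalgebra generated by the $e_{i,r}$. If $\fg$ is a Lie algebra, this is the classical Drinfeld presentation of $\fg[t^{\pm1}]$; see \cite{MRY,Da}.

\begin{lemma}\label{lem:classical}
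If $W_\beta\ne0$, then $\beta$ is a weight of $\fL^>$.
\end{lemma}
\begin{proof}
We work with the superalgebra itself at zero shift, over $\bC((\hbar))$, and impose $\phi^\pm_{i,0}=k_i^{\pm1}$. Write
\[
\phi_i^\pm(z)=k_i^{\pm1}\exp\Bigl(\pm2\hbar\sum_{r>0}h_{i,\pm r}z^{\mp r}\Bigr),\qquad h_{i,0}=(k_i-1)/\hbar.
\]
Let $\cA$ be the $\bC[[\hbar]]$-subalgebra generated by $e_{i,r}$, $f_{i,r}/2\hbar$, $h_{i,r}$ and $k_i^{\pm1}$. The defining relations give $\cA=\cA^<\cA^0\cA^>$. Setting $f=0$ and $\phi^\pm=1$ in the triangular decomposition gives a linear retraction $\cA\to\cA^>$. So $\cA^>/\hbar$ embeds in $\cA/\hbar$.

The quantum quadratic relations, and the quantum Serre relations for even $i$, hold in both halves. For Lie algebras this is part of Remark~\ref{rem:serre}. A Serre relation with $j$ odd contains only one letter of color $j$, so it is the same rational identity as for even $j$. Hence the generators of $\cA/\hbar$ satisfy the relations of $\fL$, and $\cA^>/\hbar$ is a quotient of $U(\fL^>)$.

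Take a nonzero $F\in U^<_{>0}$ of weight $-\beta$ and degree $1$. The pairing of two words lies in $\bC[[\hbar]]$. So, after rescaling $F$ by a power of $\hbar$, the functional $\la\,\cdot\,,F\ra$ induces a nonzero functional on $\cA^>/\hbar$, and hence on $U(\fL^>)$. It is supported in weight $\beta$ and degree $-1$. Since $F\in U^<_{>0}$, it kills $xy$ whenever $x\in\fL^>$ has nonnegative degree. By the PBW theorem, such products and $\fL^>$ itself span the degree $-1$ part of $U(\fL^>)$. So $\fL^>_\beta\ne0$.
\end{proof}

\begin{theorem}\label{thm:finite}
In cases (1)--(3) of Theorem~B, all $\Delta_{\mu_1,\mu_2}$ take values in $\cU^{\mu_1}\ot\cU^{\mu_2}$. For simple Lie algebras and for $\mathfrak{sl}_{m|n}$, the space $W_\beta$ vanishes unless $\beta$ is a root.
\end{theorem}
\begin{proof}
We verify the hypothesis of Proposition~\ref{prop:criterion}. In case (1), apply Lemma~\ref{lem:classical}; the weights of $\fL^>$ are the positive roots. In case (2), apply Lemma~\ref{lem:module} to the vector representation of Appendix~\ref{app:vector}. For $\mathfrak{sl}_{m|n}$, the nonzero differences of its weights are roots. In case (3), apply Lemma~\ref{lem:classical}; Appendix~\ref{app:exceptional} shows that $\fL^>$ has finitely many weights.
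\end{proof}

\subsection{The zero shift}

Let $\fg$ be a simple Lie algebra, or $\mathfrak{sl}_{m|n}$ with $m+n\ge3$, and let $\theta$ be its highest root. The elements $\phi^+_{i,0}\phi^-_{i,0}$ of $\cU^{\mathbf0}$ are central and group-like. Setting them equal to $1$ gives the quantum loop superalgebra. Put $k_\beta=\prod_i(\phi^+_{i,0})^{n_i}$ for $\beta=\sum n_i\alpha_i$.

Up to scalars, the Drinfeld--Jimbo generators are $\mathsf e_i=e_{i,0}$, $\mathsf f_i=f_{i,0}$, $\mathsf k_i=k_{\alpha_i}$ for $i\in I$, and
\[
\mathsf e_0=Fk_\theta^{-1},\qquad\mathsf f_0=k_\theta\,\omega(F),\qquad\mathsf k_0=k_\theta^{-1}.
\]
Here $F$ has weight $-\theta$ and is obtained from some $f_{i,1}$ by repeating the operation
\begin{equation}\label{eq:ad}
F'\longmapsto f_{j,0}F'-(-1)^{|j||F'|}q^{(\alpha_j,\beta)}F'f_{j,0}\qquad(F'\text{ of weight }-\beta).
\end{equation}
See \cite{Be,Ji}, and \cite[(2.26)]{LT} for the super case.

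\begin{proposition}\label{prop:DJ}
For all $i\in I\cup\{0\}$,
\[
\Delta_{\mathbf0,\mathbf0}(\mathsf e_i)=1\ot\mathsf e_i+\mathsf e_i\ot\mathsf k_i,\qquad\Delta_{\mathbf0,\mathbf0}(\mathsf f_i)=\mathsf f_i\ot1+\mathsf k_i^{-1}\ot\mathsf f_i.
\]
\end{proposition}
\begin{proof}
Let $i\in I$. The first degrees in $J^{-1}\Delta^+(f_{i,0})J$ are nonnegative. The other expression in \eqref{eq:twist} is $f_{i,0}\ot1+\phi^-_{i,0}\ot f_{i,0}$ plus terms of negative first degree. This gives the formula for $\mathsf f_i$, and $\omega$ gives that for $\mathsf e_i$.

Next, \eqref{eq:ad} preserves the degree $1$ part of $U^<_{>0}$. Indeed, in $\nabla(f_{j,0}F')$ and in $\nabla(F'f_{j,0})$, the only component whose first factor has nonzero weight and degree at most $0$ is a multiple of $f_{j,0}\ot F'$. The two coefficients are $1$ and $(-1)^{|j||F'|}q^{-(\alpha_j,\beta)}$, so this component cancels. Hence $F\in U^<_{>0}$.

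By \eqref{eq:formalwords}, Lemma~\ref{lem:slope}(2) and the second expression in \eqref{eq:twist}, the second factors of $\Delta(F)-F\ot1$ lie in $U^<_{>0}$ and have positive degree. On the other hand, $\Delta^+F$ has second degrees at most $1$, and its part of second degree $1$ is $k_\theta\ot F$. If $J_0$ is the part of $J$ of first degree $0$, it follows that
\[
\Delta(F)=F\ot1+J_0^{-1}(k_\theta\ot F)J_0.
\]
Apart from $k_\theta\ot F$, the last expression has second factors of degree $1$ and weights $-\theta-\gamma$ with $0\ne\gamma\in Q_+$. They vanish by Theorem~\ref{thm:finite}. Thus $\Delta(F)=F\ot1+k_\theta\ot F$. This gives the formula for $\mathsf e_0$, and $\omega$ gives that for $\mathsf f_0$.
\end{proof}

\subsection{Tensor products across shifts}

For any current datum, let $\mathcal C^\mu$ be the category of $\cU^\mu$-modules in which each vector is killed by all elements whose weight has sufficiently large height.

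\begin{corollary}\label{cor:monoidal}
The coproducts $\Delta$ and the associators $\Phi$ make $\bigoplus_\mu\mathcal C^\mu$ a monoidal category. In particular, for every simple Lie algebra the category $\mathcal O^{\mathrm{sh}}$ of \cite{He} and its subcategory of finite-dimensional modules are monoidal.
\end{corollary}
\begin{proof}
Fix a pure tensor in a product of $n$ such modules. A term of weight $(\beta_1,\dots,\beta_n)$ kills it unless all $\beta_k$ have height below some constant. In an element of $\bT_n$ the partial sums of the $\beta_k$ are bounded below, so only finitely many terms act nontrivially. Thus $\bT_n$ acts. If the total weight has large height, so does some $\beta_k$. Hence the tensor product lies in $\mathcal C^{\mu_1+\mu_2}$.

By \eqref{eq:quasi} and Theorem~\ref{thm:associator}, $\Phi$ defines natural isomorphisms that satisfy the pentagon axiom. The unit is the one-dimensional $\cU^{\mathbf0}$-module with $e_i=f_i=0$ and $\phi_i^\pm=1$. The unit constraints are identities, since $J$ acts as $1$ when either factor is this module. The triangle axiom holds because $\Phi=1$ for $\mu_2=\mathbf0$. Finally, $\mathcal O^{\mathrm{sh}}$ is closed under tensor products because the leading Cartan coefficients are group-like.
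\end{proof}

\appendix

\section{Vector representations}\label{app:vector}

This appendix constructs the module needed in case (2) of Theorem~B. We use the even datum $\bar g$ of Section~\ref{sec:signs}, for which $\bar g_{ii}(1)=-1$ at every node.

Let $\epsilon_1,\dots,\epsilon_N$ be orthogonal, with $(\epsilon_k,\epsilon_k)=s_k=\pm1$. A simple system of $\mathfrak{sl}_{m|n}$ consists of the roots $\alpha_k=\epsilon_k-\epsilon_{k+1}$, $k<N$, where $\alpha_k$ is odd exactly when $s_k\ne s_{k+1}$. For $\mathfrak{osp}_{m|2n}$ one adds $\alpha_N=\epsilon_N$ of either parity (case B), the even root $\alpha_N=2\epsilon_N$ (case C), or $\alpha_N=\epsilon_{N-1}+\epsilon_N$ with the parity of $\alpha_{N-1}$ (case D).

Take basis vectors $v_k$ of weight $-\epsilon_k$. For $\mathfrak{osp}$ add vectors $v'_k$ of weight $\epsilon_k$, and in case B a vector $v_0$ of weight $0$. Put $a_k=-(s_1+\dots+s_k)$ and $b_k=\kappa-a_k$, where $\kappa$ is fixed by
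\[
b_N=a_N+(-1)^{|N|}s_N\ \ \text{(B)},\qquad b_N=a_N-2s_N\ \ \text{(C)},\qquad b_{N-1}=a_{N-1}\ \ \text{(D)}.
\]
Write $[b;a]$ for a nonzero constant multiple of $(z-q^b)/(z-q^a)$. The table lists arrows between basis vectors. For an arrow of color $i$ it gives an exponent $a$, and functions $\Psi_{i,v}(z)$ at its two ends.
\[
\begin{array}{c|c|c|c|c}
\text{color}&\text{arrow}&\text{exponent }a&\text{at the tail}&\text{at the head}\\ \hline
k<N&v_k\to v_{k+1}&a_k&[a+2s_k;a]&[a-2s_{k+1};a]\\
k<N&v'_{k+1}\to v'_k&b_k&[a+2s_{k+1};a]&[a-2s_k;a]\\
N\ \text{(B)}&v_N\to v_0&a_N&[a+2s_N;a]&\Psi_0\\
N\ \text{(B)}&v_0\to v'_N&b_N&\Psi_0&[a-2s_N;a]\\
N\ \text{(C)}&v_N\to v'_N&a_N-s_N&[a+4s_N;a]&[a-4s_N;a]\\
N\ \text{(D)}&v_{N-1}\to v'_N&a_{N-1}&[a+2s_{N-1};a]&[a-2s_N;a]\\
N\ \text{(D)}&v_N\to v'_{N-1}&a_{N-1}&[a+2s_N;a]&[a-2s_{N-1};a]
\end{array}
\]
Here $\Psi_0=[2a_N-b_N;a_N]\,[2b_N-a_N;b_N]$. If no arrow of color $i$ meets $v$, then $\Psi_{i,v}$ is a nonzero constant.

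Since $\gamma_c(z/q^a)=[a-c;a+c]$, a comparison of zeros and poles shows that the constants can be chosen so that
\begin{equation}\label{eq:edge}
\Psi_{i,v'}(z)=\Psi_{i,v}(z)\,\bar g_{ij}(z/q^a)
\end{equation}
for every $i$ and every arrow $v\to v'$ of color $j$ and exponent $a$. For example, the arrows of colors $k-1,k,k+1$ in the first row take $\Psi_k$ through
\[
[0;0],\qquad[a_k+2s_k;a_k],\qquad[a_k-2s_{k+1};a_k],\qquad[0;0].
\]
The only cycle in the graph is the square in case D, and its two paths contribute the same factors.

Let $\phi_i^\pm(z)$ act on $v$ by the expansions of $\Psi_{i,v}$. For each arrow $v\to v'$ of color $i$ and exponent $a$, set
\[
e_i(z)v=\delta(z/q^a)v',\qquad f_i(z)v'=q^{-a}\bigl(\operatorname{Res}_{q^a}\Psi_{i,v'}\bigr)\,\delta(z/q^a)v.
\]
All other actions of the currents $e_i,f_i$ on basis vectors are zero.

Relation \eqref{eq:cartan} follows from \eqref{eq:edge}. The poles of $\Psi_{i,v}$ are simple and correspond to the arrows of color $i$ at $v$. The residues at the two ends of an arrow are opposite, because $\bar g_{ii}(1)=-1$. This gives \eqref{eq:mixed} for $i=j$. For $i\ne j$, the products $e_if_j$ and $f_je_i$ vanish except on the square in case D. There they agree by \eqref{eq:edge}, since all four exponents coincide and $\bar g_{N-1,N}(1)=1$. We have obtained a $\widetilde\cU^{\mathbf0}$-module.

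Given $I'\ne\emptyset$, choose a vector $v$ that is the tail of an arrow of some color $i\in I'$, but is not the head of any arrow with color in $I'$. Then $\Psi_{i,v}=[b;a]$ with $b\ne a$, so $\phi^-_{i,-1}v\ne0$. Thus the hypotheses of Lemma~\ref{lem:module} hold.

\section{The exceptional superalgebras}\label{app:exceptional}

This appendix shows that $\fL^>$ has finitely many weights in case (3) of Theorem~B.

The distinguished simple system has one odd node $o$, which is isotropic. The even nodes form the diagram of a semisimple Lie algebra $\fl$. The restriction of $\alpha_o$ is the lowest weight of an orthogonal $\fl$-module $V$:
\[
\begin{array}{c|ccc}
\fg&D(2,1;\alpha)&G(3)&F(4)\\ \hline
\fl&\mathfrak{sl}_2\oplus\mathfrak{sl}_2&G_2&\mathfrak{so}_7\\
V&\bC^2\ot\bC^2&\bC^7&\bC^8\ \text{(spin)}
\end{array}
\]
In each case, the orbit of the lowest vector under the group of $\fl$ consists of all nonzero isotropic vectors. Hence $\fl u=u^\perp$ for every such vector $u$.

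Put $A=\bC[t^{\pm1}]$. The generators at the even nodes give a homomorphism $\fl\ot A\to\fL$, written $x\ot c\mapsto x(c)$. Let $\fL_1$ be the $\fl\ot A$-submodule generated by the $e_{o,r}$, and put $\fL_{n+1}=[\fL_1,\fL_n]$. It suffices to prove that $\fL_1$ has finitely many weights and that $\fL_3=0$.

By the Serre relations, each $e_{o,r}$ is the image of the lowest vector under an $\fl$-homomorphism $V\to\fL_1$. Denote it by $u\mapsto u(t^r)$, and extend the notation linearly to $u(a)$, $a\in A$. The $\fl$-module $\fL_1$ is locally finite, and its lowest weight space is spanned by the $e_{o,r}$. So its constituents are copies of $V$ and, possibly for $G_2$, trivial modules. Since $\fl\ot V$ has no trivial constituent, the span of the $u(a)$ is stable under $\fl\ot A$. It therefore equals $\fL_1$.

For each simple ideal $\mathfrak s$ of $\fl$, the module $V$ occurs once in $\mathfrak s\ot V$. So the relation $[h_{i,r},e_{o,s}]=(\alpha_i,\alpha_o)e_{o,r+s}$ determines the whole action:
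\[
[x(c),u(a)]=(xu)(ca).
\]

We have $[e_{o,r},e_{o,s}]=0$. By the action of the group of $\fl$, it follows that $[u(a),u(b)]=0$ for every isotropic $u$. Let $u\ne0$ be isotropic, write $w\in u^\perp$ as $xu$, and put $B(a,b)=[w(a),u(b)]$. Applying $x(c)$ to $[u(a),u(b)]=0$ gives
\[
B(ca,b)+B(cb,a)=0.
\]
Taking $a=b=1$ gives $B(c,1)=0$ for all $c$. Taking $b=1$ then gives $B=0$.

A bilinear form on $V$ that vanishes on all such pairs $(u,w)$ is a multiple of the invariant form. Indeed, the corresponding operator has every isotropic vector as an eigenvector. Hence
\[
[u(a),w(b)]=(u,w)\,y(a,b)\qquad(u,w\in V)
\]
for certain elements $y(a,b)$, which span $\fL_2$. Given $w\in V$, choose $u\in w^\perp$ with $(u,u)=1$. The Jacobi identity for $u(a),u(b),w(c)$ reduces to $[y(a,b),w(c)]=0$. Thus $\fL_3=0$.

\end{document}
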